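\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sst}{\refstepcounter{subsection}\par\bigskip\noindent\textbf{\thesubsection.} }
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\title{Coadjoint $B$-orbits and Bruhat--Chevalley order\\ on involutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

\sst The Bruhat--Chevalley order $\leq_B$ on the symmetric group $S_n$ records which Schubert cells lie in the closure of which. Its restriction to the set $S_n^2$ of involutions (we count the identity as one) has several geometric meanings of the same kind. R.~Richardson and T.~Springer \cite{RS} found it, reversed, as the closure order of Borel orbits on a symmetric variety. E.~Bagno and Y.~Cherniavsky \cite{BC} obtained it from congruence classes of symmetric matrices. The combinatorics of this poset, including its covering relations, was worked out by F.~Incitti \cite{In}.

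Let $B\subset\GL_n(\Cp)$ be the group of invertible upper-triangular matrices, and let $\nt$ be the Lie algebra of its unipotent radical. Every $\sigma\in S_n^2$ determines a $B$-orbit $\Omega_\sigma$ in $\nt^*$, defined in Subsection~\ref{sst:orbits}. M.~Ignatyev \cite[Theorem~1.1]{Ig1} proved the following coadjoint counterpart of A.~Melnikov's results \cite{Me} on square-zero matrices. Throughout, a bar denotes Zariski closure.

\begin{theorem}\label{main}
For all $\sigma,\tau\in S_n^2$, one has $\Omega_\tau\subseteq\overline{\Omega}_\sigma$ if and only if $\tau\leq_B\sigma$.
\end{theorem}

The proof in \cite{Ig1} introduces six kinds of moves on involutions and realizes each by a curve in an orbit. A long nested induction shows that these moves generate an order defined by ranks, and comparison with Incitti's list of covers identifies that order with $\leq_B$. One can shorten this by starting from Incitti's list, as is done for the symplectic group in \cite{Ig2}. One then still needs the classification of covers and a degeneration for each type.

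We give a proof that needs neither. The usual tool for such statements is induction with minimal parabolic subgroups, but these groups do not act on $\nt^*$. They do act on matrices. We therefore lift $\Omega_\sigma$ to the $B$-conjugacy class of the permutation matrix of $\sigma$, with the diagonal $1$'s replaced by $1,-1,1,-1,\ldots$. For these lifts the induction takes a few lines. The only outside ingredients are the rank and subword criteria for $\leq_B$ and the formula for the dimension of an orbit.

The inductive scheme, and the operation on involutions that goes with it, are due to Richardson and Springer \cite{RS}. The work closest to ours in method is that of J.~Gandini and A.~Maffei \cite{GM}, who pass to a symmetric variety in order to apply this scheme to $B$-orbits in abelian nilradicals. Involutions with signed fixed points are known as \emph{clans}, and Lemmas~\ref{stable} and~\ref{conj} are instances of the known action of minimal parabolic subgroups on them \cite{MO,Ya}; see also \cite{CJW,Ma}. The closure order on all clans was determined by B.~Wyser \cite{Wy}, again through a classification of covers. None of these results is assumed here. Our contribution is the observation that the clans with alternating signs project onto the orbits $\Omega_\sigma$ and form a family within which the induction can be run.

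\medskip
The rest of this section contains the definitions and a more precise statement, Theorem~\ref{full}. Section~\ref{sect:proof} proves it using two lemmas, which are checked in Section~\ref{sect:lemmas}. Section~\ref{sect:remarks} comments on the signs, on Wyser's theorem and on the ground field.

\sst\label{sst:orbits} Let $\gt=\mathrm{Mat}_n(\Cp)$, with matrix units $e_{i,j}$. Let $\bt$ and $\nt$ be its subspaces of upper-triangular and strictly upper-triangular matrices. The group $B$ acts on $\nt^*$ by $(g.\lambda)(x)=\lambda(g^{-1}xg)$. For $\sigma\in S_n^2$, the orbit $\Omega_\sigma$ is the $B$-orbit of the linear form
\[
f_\sigma(x)=\sum_{j<\sigma(j)}x_{j,\sigma(j)},\qquad x\in\nt.
\]

Define a linear map $\pi\colon\gt\to\nt^*$ by $\pi(A)(x)=\tr(Ax)$. It satisfies
\begin{equation}\label{equiv}
\pi(gAg^{-1})=g.\pi(A)\quad\text{for all }g\in B.
\end{equation}
We use $\pi$ to identify $\nt^*$ with the space of strictly lower-triangular matrices, so that $\pi(A)$ is the part of $A$ below the diagonal. If $\dot w=\sum_je_{w(j),j}$ denotes the permutation matrix of $w\in S_n$, then $f_\sigma=\pi(\dot\sigma)$.

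\sst\label{sst:bruhat} For $A\in\gt$, let $r_{i,j}(A)$ be the rank of the submatrix in rows $i,\ldots,n$ and columns $1,\ldots,j$. An empty submatrix has rank $0$. The rank criterion \cite[Theorem~2.1.5]{BB} says that, for $v,w\in S_n$,
\begin{equation}\label{rank}
v\leq_Bw\iff r_{i,j}(\dot v)\leq r_{i,j}(\dot w)\text{ for all }1\leq i,j\leq n.
\end{equation}
As in \cite{Ig1}, we write $\tau\leq^*\sigma$ for involutions $\tau,\sigma$ if $r_{i,j}(\dot\tau)\leq r_{i,j}(\dot\sigma)$ whenever $i>j$.

Let $s=(i,i+1)$ be a simple reflection. Recall that $ws<_Bw$ if $w(i)>w(i+1)$, and $ws>_Bw$ otherwise. The same rule with $w^{-1}(i)$ and $w^{-1}(i+1)$ compares $sw$ with $w$. We need one more textbook fact (cf.\ \cite[Proposition~2.5.1]{BB}):
\begin{equation}\label{mono}
\text{the maps }w\mapsto\min(w,ws)\text{ and }w\mapsto\min(w,sw)\text{ preserve }\leq_B.
\end{equation}
Indeed, let $v\leq_Bw$ and $v'=\min(v,vs)$, so that $v'\leq_Bw$. If $ws<_Bw$, then $w$ has a reduced word ending in $s$. By the subword criterion, it contains a reduced word for $v'$. The latter cannot end in $s$, so $v'\leq_Bws$. The second map is treated symmetrically.

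\sst We now define the lifts of the orbits $\Omega_\sigma$.

\begin{definition}
Let $\sigma\in S_n^2$ have fixed points $k_1<k_2<\ldots<k_m$. Put
\[
A_\sigma=\sum_{\sigma(j)\neq j}e_{\sigma(j),j}+\sum_{l=1}^m(-1)^{l-1}e_{k_l,k_l},
\qquad
\Ou_\sigma=\{gA_\sigma g^{-1}\mid g\in B\}.
\]
\end{definition}

\begin{example}
For $n=5$ and $\sigma=(2,4)$, the fixed points are $1,3,5$, and
\[
A_\sigma=\begin{pmatrix}
1&0&0&0&0\\
0&0&0&1&0\\
0&0&-1&0&0\\
0&1&0&0&0\\
0&0&0&0&1
\end{pmatrix}.
\]
\end{example}

Clearly $A_\sigma^2=1$. Since $A_\sigma$ differs from $\dot\sigma$ only on the diagonal, $\pi(A_\sigma)=f_\sigma$. By (\ref{equiv}),
\begin{equation}\label{lift}
\pi(\Ou_\sigma)=\Omega_\sigma.
\end{equation}
The next statement contains Theorem~\ref{main}, as well as Theorems~1.7 and~1.10 of~\cite{Ig1}.

\begin{theorem}\label{full}
For $\sigma,\tau\in S_n^2$, the following conditions are equivalent:
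\[
\textup{i) }\tau\leq_B\sigma;\qquad
\textup{ii) }\Ou_\tau\subseteq\overline{\Ou}_\sigma;\qquad
\textup{iii) }\Omega_\tau\subseteq\overline{\Omega}_\sigma;\qquad
\textup{iv) }\tau\leq^*\sigma.
\]
\end{theorem}

\section{Proof of the Main Theorem}\label{sect:proof}

\sst We begin with the implications iii) $\Rightarrow$ iv) $\Rightarrow$ i). The first is the rank argument of \cite[Proposition~2.3]{Ig1}. The second is a direct count; an equivalent statement appears without proof in \cite[\S2.2]{Wy}.

\begin{proposition}\label{easy}
If $\Omega_\tau\subseteq\overline{\Omega}_\sigma$, then $\tau\leq^*\sigma$. If $\tau\leq^*\sigma$, then $\tau\leq_B\sigma$.
\end{proposition}

\begin{proof}
Multiplying a matrix on either side by an element of $B$ does not change $r_{i,j}$. For $i>j$ we also have $r_{i,j}(\pi(A))=r_{i,j}(A)$. So by (\ref{equiv}), for $i>j$ the function $r_{i,j}$ equals $r_{i,j}(\dot\sigma)$ on $\Omega_\sigma$, and hence is at most $r_{i,j}(\dot\sigma)$ on $\overline{\Omega}_\sigma$. Evaluating it at $f_\tau$ gives the first claim.

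Now let $i\leq j$. The matrix $\dot\sigma$ has $j$ ones in its first $j$ columns and $i-1$ ones in its first $i-1$ rows. Subtract the second count from the first. The ones counted twice cancel. What remains is $r_{i,j}(\dot\sigma)$ minus the number of ones in rows $<i$ and columns $>j$. As $\dot\sigma$ is symmetric, this last number is $r_{j+1,i-1}(\dot\sigma)$. Thus
\[
r_{i,j}(\dot\sigma)=j-i+1+r_{j+1,i-1}(\dot\sigma),
\]
and likewise for $\tau$. Since $j+1>i-1$, the condition $\tau\leq^*\sigma$ implies all the inequalities in (\ref{rank}).
\end{proof}

\sst We turn to i) $\Rightarrow$ ii). Given a simple reflection $s=(i,i+1)$, let $P_s\supset B$ be the group of invertible elements of the algebra
\[
\pt_s=\bt\oplus\Cp e_{i+1,i}.
\]
This minimal parabolic subgroup acts on $\gt$ by conjugation. For $w\in S_n$, put
\[
w_s=\min(w',sw'),\quad\text{where }w'=\min(w,ws).
\]
By (\ref{mono}), the map $w\mapsto w_s$ preserves $\leq_B$. The following two lemmas are proved in Section~\ref{sect:lemmas}.

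\begin{lemma}\label{stable}
If $\sigma\in S_n^2$ and $\sigma(i)>\sigma(i+1)$, then $\overline{\Ou}_\sigma$ is $P_s$-stable.
\end{lemma}

\begin{lemma}\label{conj}
For every $\sigma\in S_n^2$, the permutation $\sigma_s$ is an involution, and the matrices $A_\sigma$ and $A_{\sigma_s}$ are $P_s$-conjugate.
\end{lemma}

\begin{proposition}\label{hard}
If $\sigma,\tau\in S_n^2$ and $\tau\leq_B\sigma$, then $\Ou_\tau\subseteq\overline{\Ou}_\sigma$.
\end{proposition}

\begin{proof}
We use induction on the length of $\sigma$, the case $\sigma=\id$ being trivial. If $\sigma\neq\id$, choose $s=(i,i+1)$ with $\sigma(i)>\sigma(i+1)$. Then $\tau_s\leq_B\sigma_s<_B\sigma$.

The set $\overline{\Ou}_\sigma$ is $P_s$-stable by Lemma~\ref{stable}, so it contains $\Ou_{\sigma_s}$ by Lemma~\ref{conj}. The inductive hypothesis now gives
\[
A_{\tau_s}\in\overline{\Ou}_{\sigma_s}\subseteq\overline{\Ou}_\sigma.
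\]
By Lemma~\ref{conj} applied to $\tau$, every element of $\Ou_\tau$ is $P_s$-conjugate to $A_{\tau_s}$. Hence it lies in $\overline{\Ou}_\sigma$ too.
\end{proof}

Finally, ii) $\Rightarrow$ iii) follows from (\ref{lift}) and the continuity of $\pi$:
\[
\Omega_\tau=\pi(\Ou_\tau)\subseteq\pi(\overline{\Ou}_\sigma)\subseteq\overline{\Omega}_\sigma.
\]
Together with Propositions~\ref{easy} and~\ref{hard}, this proves Theorem~\ref{full}, and with it Theorem~\ref{main}.

\section{Proofs of the two Lemmas}\label{sect:lemmas}

\sst \emph{Proof of Lemma~\ref{stable}.} Write $A=A_\sigma$ and $e=e_{i+1,i}$. Since $\sigma(i+1)<\sigma(i)$,
\[
AeA=\pm e_{\sigma(i+1),\sigma(i)}\in\bt.
\]
Since $A^2=1$, the matrix $e+AeA$ commutes with $A$. Hence $[e,A]=-[AeA,A]$ lies in $[\bt,A]$, and so
\[
[\pt_s,A]=[\bt,A].
\]

The group $P_s$ is open in $\pt_s$, and the stabilizer of $A$ in $P_s$ is a nonempty open subset of $\{x\in\pt_s\mid[x,A]=0\}$. So the $P_s$-orbit of $A$ is irreducible of dimension $\dim[\pt_s,A]$. In the same way, $\dim\Ou_\sigma=\dim[\bt,A]$. The two dimensions agree, so $\Ou_\sigma$ is dense in the $P_s$-orbit of $A$. Thus $\overline{\Ou}_\sigma$ is the closure of a $P_s$-orbit, and is $P_s$-stable.\qed

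\sst \emph{Proof of Lemma~\ref{conj}.} If $\sigma(i)<\sigma(i+1)$, then $\sigma s>_B\sigma$, and also $s\sigma>_B\sigma$ because $\sigma=\sigma^{-1}$. So $\sigma_s=\sigma$ and there is nothing to prove. Assume that $\sigma(i)>\sigma(i+1)$, so that $\sigma_s=\min(\sigma s,s\sigma s)$.

i) Suppose that $\sigma$ interchanges $i$ and $i+1$. Then $s\sigma s=\sigma$, so $\sigma_s=\sigma s$ is the involution obtained by deleting the cycle $(i,i+1)$. The two new fixed points are adjacent. They therefore receive opposite signs, and the old fixed points keep theirs. So $A_\sigma$ and $A_{\sigma_s}$ differ only in their diagonal blocks in rows and columns $i,i+1$, which are
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad\pm\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
All other entries in these rows and columns vanish. Both blocks have eigenvalues $1$ and $-1$, so they are conjugate under the corresponding subgroup $\GL_2(\Cp)\subset P_s$.

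ii) Otherwise $\{\sigma(i),\sigma(i+1)\}\neq\{i,i+1\}$. Note that $s$ preserves the order of every pair of indices other than $\{i,i+1\}$. Hence $s\sigma(i)>s\sigma(i+1)$. As $s\sigma=(\sigma s)^{-1}$, this means $s\sigma s<_B\sigma s$, so $\sigma_s=s\sigma s$ is an involution. Moreover, $\sigma$ does not fix both $i$ and $i+1$. So $s$ maps the fixed points of $\sigma$ onto those of $s\sigma s$ in increasing order. Therefore $A_{\sigma_s}=\dot sA_\sigma\dot s^{-1}$, and $\dot s\in P_s$.\qed

\section{Concluding remarks}\label{sect:remarks}

\sst The signs are invisible in $\nt^*$, but they are needed for Proposition~\ref{hard}. Without them the proposition fails already for $n=2$, since the trace is constant on the closure of a conjugacy class. The next example shows them at work in a degeneration that increases the number of $2$-cycles.

\begin{example}
Let $n=4$, $\sigma=(1,4)$ and $\tau=(1,2)(3,4)$. The reflection $(1,2)$ takes the pair $(\sigma,\tau)$ to $((2,4),(3,4))$, and the reflection $(2,3)$ then takes both members to $(3,4)$. So
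\[
A_{(3,4)}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}
\in\overline{\Ou}_{(2,4)}\subseteq\overline{\Ou}_\sigma.
\]
The group $P_{(1,2)}$ preserves $\overline{\Ou}_\sigma$, and it turns the first block into a copy of the second. Hence $A_\tau\in\overline{\Ou}_\sigma$.
\end{example}

\sst All the matrices $A_\sigma$ lie in one $\GL_n(\Cp)$-conjugacy class, the symmetric variety $\GL_n/(\GL_p\times\GL_q)$ with $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. The $B$-orbits on it are indexed by clans, and $\Ou_\sigma$ corresponds to the clan $\gamma$ obtained from $\sigma$ by giving its fixed points alternating signs. Wyser \cite[Theorem~1.2]{Wy} describes the closure order by three families of numbers, which for this clan are
\[
\gamma(i;+)=\lceil m_i/2\rceil,\qquad\gamma(i;-)=\lfloor m_i/2\rfloor,\qquad\gamma(i;j)=r_{j+1,i}(\dot\sigma),
\]
where $m_i=i-r_{i+1,i}(\dot\sigma)$. The equivalence of ii) and iv) in Theorem~\ref{full} is thus a special case of his theorem, which gives an independent check. The proof above shows that this special case needs none of the case analysis in \cite{Wy}.

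\sst Apart from algebraic closedness, the only property of $\Cp$ that we used is $1\neq-1$, in step i) of the proof of Lemma~\ref{conj}. Theorems~\ref{main} and~\ref{full} therefore hold, with the same proof, over any algebraically closed field of characteristic different from~$2$.

\end{document}
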